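# A Chung–Smirnov Law for the Wigner Minor Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact almost-sure rate of convergence in Wigner's semicircle law. Let $\Delta_n$ be the Kolmogorov distance between the semicircle law and the spectral distribution of the $n$th leading minor of one infinite Wigner array. The entries are real ($\beta=1$) or complex ($\beta=2$), independent, and have bounded fourth moments. Almost surely, $n\Delta_n/\log n$ has liminf $c_\beta=\sqrt{2/\beta}/\pi$ and limsup $\sqrt2\,c_\beta$, and its cluster set is the interval between them. For $1\le t<\sqrt2$, the level $tc_\beta$ is reached at $n^{2-t^2+o(1)}$ of the first $n$ sizes. The proof adds one row at a time and approximates the argument of the characteristic polynomial by martingales with bounded increments, uniformly up to the spectral edges.

## 1. Introduction

We ask how fast the spectral distributions of the leading minors of an infinite Wigner array approach the semicircle law with probability one. For the empirical distribution of an independent sample, this question is answered by the Chung–Smirnov law of the iterated logarithm [Smi44, Chu49]. For matrices, the almost-sure envelope is set by a sparse random set of sizes, so a limit theorem at a single size does not determine it.

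Bai [Bai93] obtained polynomial rates for the expected spectral distribution, and Bai, Miao and Tsay [BMT02] proved polynomial almost-sure rates. Local laws later gave $\Delta_n\le n^{-1+o(1)}$, and then bounds of the form $n^{-1}\log^C n$ under progressively weaker moment assumptions [EYY12, GT11, GNTT18, GNT20].

Two results are closest to ours. Claeys, Fahs, Lambert and Webb proved that $n\Delta_n/\log n\to1/\pi$ in probability for the GUE [CFLW21]. Bourgade, Lopatto and Zeitouni proved the bulk analogue for Wigner matrices with subexponential entries [BLZ23, Theorems 1.2 and 1.8]. For such entries, their tail estimate also gives the bulk part of our upper bound on the limsup. To our knowledge, the almost-sure lower bounds and the frequencies obtained here are new even for the GUE. For the largest eigenvalue, the almost-sure problem is solved by the law of fractional logarithm [PZ17, BBBK24, BCEHK25].

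The constants have a heuristic explanation. The centered counting function has variance about $(\beta\pi^2)^{-1}\log n$ in the bulk. As a function of both size and energy, it approximates a planar Gaussian free field [Bor14]. One matrix offers $n$ effective locations, and a dyadic block of matrices offers $n^2$. The leading maximum of a logarithmically correlated field agrees with that of independent variables [BDG01], which suggests $c_\beta$ and $\sqrt2\,c_\beta$.

The proof draws on several known ideas. Characteristics are used to prove local laws along matrix flows in [HL19, SW19]; here the matrix size serves as time. Martingales in the dimension underlie the analysis of circular ensembles in [CMN18]. Our lower bound follows the multiplicative-chaos strategy of [CFLW21], with a barrier as in [Ber17]. We control the logarithm of the total mass by an overlap, as is done for directed polymers [CH02, CSY03].

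### Main theorem

**Theorem 1.1** (Almost-sure rate, cluster set and frequencies). *Let $(x_{ij})_{i,j\ge1}$ be a Hermitian array whose entries $x_{ij}$, $i\le j$, are independent and centered. Assume*
$$\mathbb E|x_{ij}|^2=1\quad(i<j),\qquad \sup_{i<j}\mathbb E|x_{ij}|^4<\infty,\qquad \sup_i\mathbb E x_{ii}^2<\infty .$$
*Suppose that either all entries are real ($\beta=1$), or $\mathbb E x_{ij}^2=0$ for $i<j$ ($\beta=2$). Put $W_n=(x_{ij})_{i,j\le n}$. Let $F_n$ be the empirical spectral distribution function of $n^{-1/2}W_n$, and let $F$ be the semicircle distribution function on $[-2,2]$. For $n\ge2$, define*
$$\Delta_n=\sup_{x\in\mathbb R}|F_n(x)-F(x)|,\qquad c_\beta=\frac1\pi\sqrt{\frac2\beta},\qquad T_n=\frac{n\Delta_n}{c_\beta\log n}.$$
*Then, almost surely,*
$$\liminf_{n\to\infty}T_n=1,\qquad \limsup_{n\to\infty}T_n=\sqrt2,$$
*the set of limit points of $(T_n)$ is $[1,\sqrt2]$, and*
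$$\lim_{n\to\infty}\frac{\log\#\{2\le k\le n:\ T_k\ge t\}}{\log n}=2-t^2\qquad\text{for all }t\in[1,\sqrt2).$$

The exponent four in the moment assumption cannot be lowered; see Appendix B.

**Organization of the proof.** Section 2 introduces the characteristics and a smoothing inequality. Section 3 computes the effect of adding one row and column. Section 4 closes an induction on the size and deduces an upper tail bound. Section 5 proves lower bounds on grids of sizes and energies, and Section 6 combines the estimates. Appendix A bounds the diagonal of the resolvent.

**Notation.** Let $\nu_n$ be the measure of mass $n$ with density $(2\pi)^{-1}\sqrt{(4n-x^2)_+}$. Write $\lambda_{n,i}$ for the eigenvalues of $W_n$, and put
$$h_n(x)=\#\{i:\lambda_{n,i}\le x\}-\nu_n((-\infty,x]),\qquad D_n=\|h_n\|_\infty=n\Delta_n,$$
with $h_0=0$. Set $G_n(z)=(z-W_n)^{-1}$, and let $\mathbb E_m$ denote conditional expectation given $W_m$.

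In Sections 2–5 and Appendix A, $N$ is large, all matrix sizes are at most $2N$, and
$$L=\log N,\qquad \omega=\varepsilon^3L,$$
where $\varepsilon\in(0,1/10]$ is fixed. Constants may depend on $\varepsilon$ and on the moment bounds.

## 2. Characteristics and preliminary estimates

### 2.1. Characteristics of the semicircle law

Fix $\zeta$ in the upper half-plane $\mathbb C_+$ and put $\tau=|\zeta|^2$. For integers $0\le m<\tau$, define
$$z_m=\zeta+\frac m\zeta,\qquad \ell_m=\tau-m,\qquad \kappa_m=\operatorname{Im}z_m\operatorname{Im}\zeta=\frac{(\operatorname{Im}\zeta)^2}{\tau}\,\ell_m,\qquad B_m=\frac{G_m(z_m)}{\zeta}.$$
Thus $\ell_m$ is the time left before $z_m$ reaches the real axis. We have $\kappa_m\le\ell_m$ and $\tau(\operatorname{Im}z_m)^2=\kappa_m\ell_m$. In particular,
$$\|B_m\|\le(\kappa_m\ell_m)^{-1/2}. \tag{2.1}$$

The map $\zeta\mapsto z_n$ is conformal from $\{\zeta\in\mathbb C_+:|\zeta|^2>n\}$ onto $\mathbb C_+$. Denote its inverse by $\zeta_n(z)$, and set
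$$U_n=\{z\in\mathbb C_+:\operatorname{Im}z\,\operatorname{Im}\zeta_n(z)\ge\omega\}.$$
We call $(n,\zeta)$ *admissible* if $n\le2N$ and $\zeta\in\zeta_n(U_n)$, that is, if also $n<\tau$ and $\kappa_n\ge\omega$. In that case $(m,\zeta)$ is admissible for every $m\le n$. Tildes indicate quantities attached to a second parameter $\tilde\zeta$.

**Lemma 2.1** (Traces along characteristics). *Let $m<\min(\tau,\tilde\tau)$ and $w=\zeta\overline{\tilde\zeta}$. Then*
$$\int\frac{d\nu_m(x)}{z_m-x}=\frac m\zeta,\qquad \int\log(z_m-x)\,d\nu_m(x)=m\log\zeta+\frac{m^2}{2\zeta^2}, \tag{2.2}$$
$$\Big|\operatorname{Tr}B_m^2-\frac{m}{\zeta^2(\zeta^2-m)}\Big|\le\frac{2\pi D_m}{\kappa_m\ell_m},\qquad \Big|\operatorname{Tr}B_m\tilde B_m^*-\frac m{w(w-m)}\Big|\le\frac{2\pi D_m}{(\kappa_m\ell_m\tilde\kappa_m\tilde\ell_m)^{1/2}}. \tag{2.3}$$
*Moreover, if $z\in U_n$ and $|\operatorname{Re}v|\le\operatorname{Im}v$, then $z+v\in U_n$.*

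*Proof.* The first identity is the Stieltjes transform of the semicircle law. The two sides of the second have the same derivative in $z_m$, and their difference vanishes at infinity.

Put $f(x)=1/(\zeta(z_m-x))$. Differentiating the first identity gives $\int f^2d\nu_m=m/(\zeta^2(\zeta^2-m))$. Partial fractions give $\int f\overline{\tilde f}\,d\nu_m=m/(w(w-m))$. Integration by parts shows that
$$\Big|\operatorname{Tr}\phi(W_m)-\int\phi\,d\nu_m\Big|\le D_m\int|\phi'|.$$
Since $\|f\|_\infty=(\kappa_m\ell_m)^{-1/2}$ and $\int|f'|=\pi\|f\|_\infty$, this proves (2.3).

Finally, $\zeta_n'=(1-n/\zeta_n^2)^{-1}$ has positive real part, and
$$|\zeta_n'|\le(1-n/|\zeta_n|^2)^{-1}=\operatorname{Im}\zeta_n/\operatorname{Im}z.$$
For $|s|\le1$, the derivative of $\operatorname{Im}z\operatorname{Im}\zeta_n(z)$ in the direction $s+i$ is therefore
$$\operatorname{Im}\zeta_n+\operatorname{Im}z\,(\operatorname{Re}\zeta_n'+s\operatorname{Im}\zeta_n')\ge0.\qquad\square$$

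### 2.2. Smoothing of the counting function

For $z\in\mathbb C_+$, define the harmonic function
$$Y_n(z)=\sum_i\arg(z-\lambda_{n,i})-\int\arg(z-x)\,d\nu_n(x)=-\int_{\mathbb R}\frac{\operatorname{Im}z}{|z-x|^2}\,h_n(x)\,dx .$$
Then
$$|Y_n|\le\pi D_n,\qquad |\nabla Y_n(z)|=|\operatorname{Tr}G_n(z)-n/\zeta_n(z)|. \tag{2.4}$$
The next lemma, a smoothing argument of Berry–Esseen type, nearly reverses the first inequality.

**Lemma 2.2** (Smoothing inequality). *For $1\le n\le 2N$ there is a deterministic set $\mathcal Z_n\subset U_n$ of at most $2n+2$ points such that*
$$(1-2\varepsilon)D_n\le\frac1\pi\max_{z\in\mathcal Z_n}|Y_n(z)|+2\varepsilon L+1 .$$

*Proof.* Let $-2\sqrt n=q_0<\dots<q_n=2\sqrt n$ satisfy $\nu_n((-\infty,q_j])=j$. Monotonicity of the counting function gives $\max_j|h_n(q_j)|\ge D_n-1$.

On each ray $z=q_j\pm\eta/\varepsilon+i\eta$, $\eta>0$, choose by continuity a point with $\operatorname{Im}z\operatorname{Im}\zeta_n(z)=\omega$. These points form $\mathcal Z_n$.

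Suppose $h_n(q_j)\ge D_n-1$. Take the point $z$ with the plus sign, and let $I=[q_j,q_j+2\eta/\varepsilon]$. By (2.2),
$$\nu_n(I)\le(1+\varepsilon^{-2})\int\frac{\eta^2\,d\nu_n(x)}{|z-x|^2}=(1+\varepsilon^{-2})\frac{n\,\omega}{|\zeta_n(z)|^2}\le2\varepsilon L .$$
Hence $h_n\ge D_n-1-2\varepsilon L$ on $I$. The Poisson kernel at $z$ gives mass $p=\frac2\pi\arctan\varepsilon\le\varepsilon$ to the complement of $I$. Therefore
$$-Y_n(z)/\pi\ge(1-p)(D_n-1-2\varepsilon L)-pD_n\ge(1-2\varepsilon)D_n-1-2\varepsilon L .$$
If $h_n(q_j)\le-(D_n-1)$, use the minus sign and the interval to the left of $q_j$. $\square$

### 2.3. Martingales and quadratic forms

Let a real martingale $S$ start at zero, have increments bounded by $K$, and have total conditional variance at most $V$. Freedman's inequality [Fre75, Theorem 1.6] gives
$$\mathbb P\big(\max_n|S_n|\ge y\big)\le2\big(eV/(Ky)\big)^{y/K}. \tag{2.5}$$
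If $K$ is fixed, $V=o(L)$, and $y$ is a fixed positive multiple of $L$, this probability is smaller than every power of $N^{-1}$.

Let $x=(x_{1,m+1},\dots,x_{m,m+1})^{\mathsf T}$. Let $A$ be an $m\times m$ complex matrix determined by $W_m$, symmetric when $\beta=1$. Put $Q(A)=\sum_{a\ne b}\bar x_aA_{ab}x_b$. Direct expansion gives
$$\mathbb E_m|Q(A)|^2=\frac2\beta\sum_{a\ne b}|A_{ab}|^2,\qquad \mathbb E_mQ(A)^2=\frac2\beta\sum_{a\ne b}A_{ab}A_{ba}. \tag{2.6}$$
We also have
$$\mathbb E_m|x^*Ax-\operatorname{Tr}A|^2\le C\|A\|_{\rm HS}^2,\qquad \mathbb E_m|Q(A)|^4\le C\|A\|_{\rm HS}^4. \tag{2.7}$$
The first bound follows from (2.6) and independence. For the second, write $Q(A)$ as a martingale in $\max(a,b)$. Apply the Burkholder and Minkowski inequalities in $L^4$ to this martingale, and again to the linear forms in its increments. Only fourth moments are used.

## 3. One-step increments

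### 3.1. Good histories

All error terms along a characteristic will be measured by
$$r_m=\frac1{\ell_m}\Big(\min\Big\{1,\frac{L^{11}}{\kappa_m}\Big\}+L^{-1/6}\Big)+\frac{L^{2/3}}\tau .$$
Let $(n,\zeta)$ be admissible. The ratio $\kappa_m/\ell_m$ does not depend on $m$, so comparison with integrals gives
$$\sum_{m<n}\frac1{\ell_m}\le L+2,\qquad \sum_{m<n}\frac1{\kappa_m\ell_m}\le\frac1\omega,\qquad \sum_{m<n}r_m\le CL^{5/6}. \tag{3.1}$$
In the last sum, the minimum contributes $O(\log L)$. Since $\ell_m\ge\kappa_m\ge\omega$, we also have
$$\frac1\tau+\frac L{\kappa_m\ell_m}+\ell_m^{-3/2}+\frac{L^{-1/6}}{\ell_m}\le Cr_m. \tag{3.2}$$
If $D_m\le2L$, then (2.3) yields
$$\|B_m\|_{\rm HS}^2\le\frac C{\ell_m},\qquad \|B_m\|_{\rm HS}^2=\frac1{\ell_m}+O(r_m),\qquad \operatorname{Tr}B_m^2=\frac1{\zeta^2-m}+O(r_m). \tag{3.3}$$

The next lemma, proved in Appendix A, is the reason that the fourth moments do not affect the constants.

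**Lemma 3.1** (Diagonal entries). *There is a constant $C_0$ such that, with probability at least $1-CL^{-2}$, every admissible $(m,\zeta)$ with $D_m\le2L$ satisfies*
$$\sum_a|(B_m)_{aa}|^2\le C_0r_m. \tag{3.4}$$

Let $\vartheta\in(0,1/8]$ be a constant, to be chosen in Section 4. The constants in this section do not depend on it. Let $\mathcal H_m$ be the event, determined by $W_m$, that

1. $D_m\le2L$;
2. $\operatorname{Im}z\,|\nabla Y_m(z)|\le\vartheta\omega$ for all $z\in U_m$;
3. (3.4) holds for all $\zeta$ such that $(m,\zeta)$ is admissible.

Put $\chi(y)=\max\{-1,\min\{y,1\}\}$ and $Q_m=Q(B_m)$. Define the martingale
$$M_n(\zeta)=\sum_{m<n}X_m(\zeta),\qquad X_m(\zeta)=-\mathbf 1_{\mathcal H_m}\big(\chi(\operatorname{Im}Q_m)-\mathbb E_m\chi(\operatorname{Im}Q_m)\big).$$
Its increments are bounded by $2$.

### 3.2. Addition of a row and a column

We now show that $Y_m(z_m)$ has nearly the same increments as $M_m(\zeta)$. The term linear in $\operatorname{Tr}G_m-m/\zeta$ cancels between the motion of $z_m$ and the new row.

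**Lemma 3.2** (One-step expansion). *Let $(m+1,\zeta)$ be admissible. Put*
$$I_m=Y_{m+1}(z_{m+1})-Y_m(z_m),\qquad R_m=\mathbf 1_{\mathcal H_m}(I_m-\mathbb E_mI_m)-X_m .$$
*Then $|R_m|\le9$ and $\mathbb E_mR_m^2\le Cr_m$. On $\mathcal H_m$,*
$$|\mathbb E_mI_m|\le C\Big(\frac{\vartheta^2\omega^2}{\kappa_m\ell_m}+\Big|\operatorname{Im}\frac1{\zeta^2-m}\Big|+L^{1/12}r_m\Big). \tag{3.5}$$

*Proof.* Work on $\mathcal H_m$, and omit the index $m$ from $B,Q,\kappa,\ell,r$.

**Step 1. Schur complement.** Put $\delta=\operatorname{Tr}B-m/\zeta^2$. By (2.4) and condition 2,
$$|\delta|\le\vartheta\omega(\kappa\ell)^{-1/2}\le\vartheta.$$
The matrix $B$ is normal. By (2.1) and (3.3), $\|B\|\le1/2$ and $\operatorname{Tr}|B|^3\le C\ell^{-3/2}$. Since $z_{m+1}-W_m=(z_m-W_m)(1+B)$, we have
$$B':=G_m(z_{m+1})/\zeta=B(1+B)^{-1}.$$

Write $x_0=x_{m+1,m+1}$. The function
$$s(z)=\frac{\det(z-W_{m+1})}{\det(z-W_m)}=z-x_0-x^*G_m(z)x$$
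maps $\mathbb C_+$ into itself. By continuity from $i\infty$,
$$\arg s(z)=\sum_i\arg(z-\lambda_{m+1,i})-\sum_i\arg(z-\lambda_{m,i}).$$
Let $\varphi=\arg s(z_{m+1})-\arg\zeta\in(-\pi,\pi)$. By (2.2),
$$I_m=\varphi+\operatorname{Im}\Big(\operatorname{Tr}\log(1+B)-\frac{2m+1}{2\zeta^2}\Big)=\varphi+\operatorname{Im}\big(\delta-\tfrac12\operatorname{Tr}B^2\big)+O(r). \tag{3.6}$$
Here $I_m-\varphi$ is determined by $W_m$.

With the principal argument, $\varphi=\operatorname{Arg}(1-v-Q-\rho)$, where
$$v=\operatorname{Tr}B'-\frac{m+1}{\zeta^2}=\delta-\operatorname{Tr}B^2+O(r),$$
$$\rho=\frac{x_0}\zeta+\sum_aB_{aa}(|x_a|^2-1)+x^*(B'-B)x-\operatorname{Tr}(B'-B).$$
We have $|v|\le|\delta|+C/\ell\le1/4$. Both $Q$ and $\rho$ are conditionally centered. By (2.7) and (3.2)–(3.4),
$$\mathbb E_m|Q|^4\le C\ell^{-2},\qquad \mathbb E_m|\rho|^2\le Cr. \tag{3.7}$$

**Step 2. Conditional mean.** For every complex $w\ne1$,
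$$\big|\operatorname{Arg}(1-w)+\operatorname{Im}w+\tfrac12\operatorname{Im}w^2\big|\le C\min\{|w|^2,|w|^3\}.$$
At $w=v+Q+\rho$, the right side is at most $C(|Q|^3+|v|^2+|\rho|^2)$. Also,
$$\mathbb E_m|Q\rho|\le C(r/\ell)^{1/2}\le CL^{1/12}r.$$
Using (2.6) and (3.4), we obtain
$$\mathbb E_m\varphi=-\operatorname{Im}v-\beta^{-1}\operatorname{Im}\operatorname{Tr}B^2+O(|\delta|^2+L^{1/12}r).$$
Substitution in (3.6) gives
$$\mathbb E_mI_m=\Big(\frac12-\frac1\beta\Big)\operatorname{Im}\operatorname{Tr}B^2+O(|\delta|^2+L^{1/12}r).$$
Together with (3.3), this proves (3.5).

**Step 3. Remainder.** The variable $R_m$ is the conditionally centered version of $\varphi+\chi(\operatorname{Im}Q)$. Thus $|R_m|\le2\pi+2$. For $|v|\le1/4$ and any complex $\xi\ne1-v$,
$$|\operatorname{Arg}(1-v-\xi)-\operatorname{Arg}(1-v)+\operatorname{Im}\xi|\le C\big(|v||\xi|+\min\{|\xi|,|\xi|^2\}\big).$$
Take $\xi=Q+\rho$ and use $|\chi(y)-y|\le y^2$. This gives
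$$|\varphi+\chi(\operatorname{Im}Q)-\operatorname{Arg}(1-v)|\le C(|\rho|+|v||Q|+|Q|^2).$$
Therefore $\mathbb E_mR_m^2\le C(r+|\delta|^2/\ell)$. Finally, $|\delta|^2/\ell\le\omega/(\kappa\ell)\le Cr$. $\square$

### 3.3. Estimates for the martingales

The next two lemmas give the variance of one martingale and the oscillation between nearby ones.

**Lemma 3.3** (Exponential moments). *Fix $\lambda\in\mathbb R$, and let $(m+1,\zeta)$ be admissible. Then*
$$\log\mathbb E_me^{\lambda X_m}\le\frac{\lambda^2}{2\beta\ell_m}+C_\lambda r_m .$$
*If $\mathcal H_m$ holds and $\operatorname{Re}\zeta^2\le0$, the left side equals $\lambda^2/(2\beta\ell_m)+O_\lambda(r_m)$. On $\mathcal H_m$,*
$$\mathbb E_m\Big|\frac{e^{\lambda X_m}}{\mathbb E_me^{\lambda X_m}}-1+\lambda\operatorname{Im}Q_m\Big|^2\le\frac{C_\lambda}{\ell_m^2}. \tag{3.8}$$
*For fixed $a,y>0$, if $(n,\zeta)$ is admissible and $\sum_{m<n}\ell_m^{-1}\le aL+O(1)$, then*
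$$\mathbb P(|M_n(\zeta)|\ge yL)\le N^{-\beta y^2/(2a)+o(1)}, \tag{3.9}$$
*uniformly in $(n,\zeta)$.*

*Proof.* Off $\mathcal H_m$ we have $X_m=0$. On $\mathcal H_m$, (3.7) gives
$$\mathbb E_mX_m^4+\mathbb E_m(X_m+\operatorname{Im}Q_m)^2\le C\ell_m^{-2}.$$
Since $X_m$ is bounded, Taylor expansion proves (3.8) and shows that
$$\log\mathbb E_me^{\lambda X_m}=\frac{\lambda^2}2\mathbb E_m(\operatorname{Im}Q_m)^2+O_\lambda(\ell_m^{-3/2}).$$
By (2.6), (3.3) and (3.4),
$$\mathbb E_m(\operatorname{Im}Q_m)^2=\frac1\beta\Big(\frac1{\ell_m}-\operatorname{Re}\frac1{\zeta^2-m}\Big)+O(r_m).$$
We have $|\zeta^2-m|\ge\ell_m$ and $|\zeta^2-m|^2\ge2m(m-\operatorname{Re}\zeta^2)$. Hence
$$-\operatorname{Re}\frac1{\zeta^2-m}\le\min\Big\{\frac1{\ell_m},\frac1{2m}\Big\}\le\frac2\tau.$$
If $\operatorname{Re}\zeta^2\le0$, then $|\zeta^2-m|\ge\tau$. These facts prove both assertions about the logarithm. For (3.9), apply the exponential Markov inequality with $\lambda=\pm\beta y/a$ and use (3.1). $\square$

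**Lemma 3.4** (Nearby characteristics). *Let $z,\tilde z\in U_n$ satisfy $|z-\tilde z|\le\frac12\operatorname{Im}z$. Put $\zeta=\zeta_n(z)$ and $\tilde\zeta=\zeta_n(\tilde z)$. Then*
$$\sum_{m<n}\mathbb E_m\big(X_m(\zeta)-X_m(\tilde\zeta)\big)^2\le C .$$

*Proof.* The function $\chi$ is $1$-Lipschitz. By (2.6), the $m$th term is at most $2\cdot\mathbf 1_{\mathcal H_m}\|B_m-\tilde B_m\|_{\rm HS}^2$. Expanding the main term of (2.3) in a geometric series gives, on $\mathcal H_m$,
$$\|B_m-\tilde B_m\|_{\rm HS}^2\le\sum_{j\ge2}m^{j-1}|\zeta^{-j}-\tilde\zeta^{-j}|^2+\frac{CL}{\kappa_m\ell_m}+\frac{CL}{\tilde\kappa_m\tilde\ell_m}.$$
The last two terms have bounded sums by (3.1).

Put $\alpha=\sqrt n/\zeta$ and $\tilde\alpha=\sqrt n/\tilde\zeta$. The first term, summed over $m<n$, is at most
$$\sum_{j\ge1}\frac{|\alpha^j-\tilde\alpha^j|^2}j=-\log\Big(1-\Big|\frac{\alpha-\tilde\alpha}{1-\alpha\overline{\tilde\alpha}}\Big|^2\Big).$$
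The map $z\mapsto\sqrt n/\zeta_n(z)$ sends $\mathbb C_+$ into the unit disc. By the Schwarz–Pick lemma, the modulus on the right is at most $|z-\tilde z|/|z-\overline{\tilde z}|\le1/2$. $\square$

## 4. Martingale approximation and the upper tail

A gradient bound of size $\vartheta\omega$ at earlier times produces a drift of size only $\vartheta^2\omega$. This quadratic gain lets us recover the gradient bound at the next time.

**Proposition 4.1** (Martingale approximation). *There is a choice of $\vartheta$ with the following property. For any deterministic family $\mathcal A$ of at most $N^3$ admissible pairs, there is an event $\Omega_N$ with $\mathbb P(\Omega_N^c)\le CL^{-2}$ on which $\mathcal H_0,\dots,\mathcal H_{2N}$ all hold and*
$$|Y_n(z_n)-M_n(\zeta)|\le\omega\qquad\text{for all }(n,\zeta)\in\mathcal A .$$

*Proof.* **Step 1. The event.** Let $\Lambda=\{z\in N^{-4}\mathbb Z[i]:|z|\le2N^5\}$. Enlarge $\mathcal A$ by all pairs $(n,\zeta_n(z))$ with $1\le n\le2N$ and $z\in\mathcal Z_n\cup(\Lambda\cap U_n)$. Its size remains polynomial in $N$.

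Let $\Omega_N$ be the event on which the conclusion of Lemma 3.1 holds, $\|W_{2N}\|_{\rm HS}\le N^2$, and:

- (a) $|\sum_{m<n}R_m(\zeta)|\le\vartheta^2\omega$ for all $(n,\zeta)\in\mathcal A$;
- (b) $|M_n(\zeta_n(z))|\le3L$ for all $n\le2N$ and $z\in\mathcal Z_n$;
- (c) $|M_n(\zeta_n(z))-M_n(\zeta_n(\tilde z))|\le\vartheta^2\omega$ for all $n\le2N$ and $z,\tilde z\in\Lambda\cap U_n$ with $|z-\tilde z|\le\frac12\operatorname{Im}z$.

By Lemmas 3.2 and 3.4, the martingales in (a) and (c) have bounded increments and total conditional variance $O(L^{5/6})$. Thus (2.5) makes their failure probabilities smaller than every power of $N^{-1}$. By (3.9), condition (b) fails with probability at most $N^{2-9/2+o(1)}$. The norm bound fails with probability $O(N^{-2})$. Hence $\mathbb P(\Omega_N^c)\le CL^{-2}$.

**Step 2. The counting function.** Work on $\Omega_N$. The event $\mathcal H_0$ holds trivially. Assume $\mathcal H_0,\dots,\mathcal H_{n-1}$.

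The function $t\mapsto|\operatorname{Im}(\zeta^2-t)^{-1}|$ is unimodal and bounded by $1$ on $[0,n]$, and its integral is at most $\pi$. Summing (3.5), and using (3.1) and (a), we therefore get
$$|Y_n(z_n)-M_n(\zeta)|\le C\vartheta^2\omega+CL^{11/12}\le C_1\vartheta^2\omega \tag{4.1}$$
for $(n,\zeta)\in\mathcal A$ and large $N$. The constant $C_1$ does not depend on $\vartheta$. We require $C_1\vartheta^2\le1$.

By (b), $|Y_n|\le3L+\omega\le\pi L$ on $\mathcal Z_n$. Lemma 2.2 gives $D_n\le2L$. Conditions 1 and 3 of $\mathcal H_n$ follow.

**Step 3. The gradient.** Let $z\in U_n$ and $\eta=\operatorname{Im}z$. If $|z|\ge N^5$, then (2.4) and $\|W_n\|\le N^2$ give $\eta|\nabla Y_n(z)|\le CN^3/|z|\le\vartheta\omega$.

Suppose $|z|<N^5$. Since $\omega\le\eta(\eta+\sqrt n)$, we have $\eta\ge1/N$. For either unit vector $e=(\pm1+i)/\sqrt2$, put
$$f(t)=Y_n(z+t\eta e),\qquad 0\le t\le\tfrac14 .$$
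By the last assertion of Lemma 2.1, each point $z+t\eta e$ is within $3N^{-4}$ of a point of $\Lambda\cap U_n$ with larger imaginary part. At these heights, $|\nabla Y_n|\le2n/\eta\le4N^2$. Hence (c) and (4.1) give
$$|f(t)-f(0)|\le C\vartheta^2\omega .$$

The function $Y_n$ is harmonic and bounded by $2\pi L$ on $\mathbb C_+$. Interior derivative estimates give $|f'''|\le CL\le C'\omega$. Taylor's formula gives
$$f'(0)=\frac{4(f(t)-f(0))-(f(2t)-f(0))}{2t}+O\big(t^2\sup|f'''|\big).$$
Take $t=\vartheta^{2/3}$, requiring $t\le1/8$. Since the two directions $e$ are orthogonal, we obtain
$$\eta|\nabla Y_n(z)|\le C_2\vartheta^{4/3}\omega,$$
where $C_2$ does not depend on $\vartheta$. Choose $\vartheta$ so that also $C_2\vartheta^{1/3}\le1$. Then $\mathcal H_n$ holds. This closes the induction, and (4.1) gives the approximation. $\square$

From now on $\vartheta$ has this value.

**Corollary 4.2** (Upper tail at a fixed size). *Fix $t,\delta>0$. There are events $\Omega_N$ with $\mathbb P(\Omega_N^c)\le CL^{-2}$ such that, for large $N$ and all $n\in[N,2N)$,*
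$$\mathbb P(\Omega_N\cap\{T_n\ge t\})\le N^{1-t^2+\delta}.$$

*Proof.* Apply Proposition 4.1 to the points of the sets $\mathcal Z_n$. On the resulting event, Lemma 2.2 and $D_n\le2L$ give
$$D_n\le\frac1\pi\max_{z\in\mathcal Z_n}|M_n(\zeta_n(z))|+7\varepsilon L .$$
Apply (3.9) with $a=1$ and $y=\pi(tc_\beta-7\varepsilon)$, and sum over $\mathcal Z_n$. Since $\beta\pi^2c_\beta^2/2=1$, the claim follows for small $\varepsilon$. $\square$

## 5. Lower bounds on grids of sizes and energies

We treat a single size and a progression of sizes by one argument. For a single size, the failure probability must be small enough to sum over all sizes. Constants in this section may also depend on the parameters fixed at the start of the proof.

**Proposition 5.1** (Occurrence on a grid). *Fix $0\le s<1$ and $0<t<\sqrt{1+s}$. There are $c>0$ and events $\Omega_N$, with $\mathbb P(\Omega_N^c)\le CL^{-2}$, such that the following holds for large $N$. Let $S$ be a nonempty deterministic set of integers in $[N,2N)$ satisfying*
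$$|S\cap J|\le8(|J|/N)^s|S|\quad\text{for every interval $J$ of length }|J|\ge1. \tag{5.1}$$
*Then*
$$\mathbb P\Big(\Omega_N\cap\Big\{\max_{n\in S}T_n<t\Big\}\Big)\le N^{-c}.$$
*If $|S|=1$, the right side can be replaced by $N^{-3}$.*

*Proof.* **Step 1. The grid.** Put $d=1+s$ and $\gamma=\sqrt{2d\beta}$, so that $\gamma/\beta=\pi c_\beta\sqrt d$. Choose $a,\delta,\varepsilon\in(0,1/10)$ so small that
$$\frac{(\gamma-2\delta)(1-2a)}\beta-4\sqrt a-\varepsilon^3>\pi c_\beta t. \tag{5.2}$$
Set
$$\alpha=\frac a{2\gamma},\qquad \iota=\min\Big\{\frac a{100},\frac{\delta\alpha}3,\frac{\delta^2}{24}\Big\}.$$

Let $\Theta=\{\pi/4+j\pi/(2N):0\le j<N\}$. For $p=(n_p,\theta_p)$ with integer $n_p\in[N,2N)$ and $\theta_p\in\Theta$, put
$$\zeta_p=\sqrt{n_p+N^a}\,e^{i\theta_p},\qquad m_p=n_p-\lfloor N^{1-a}\rfloor,\qquad \ell_p(m)=n_p+N^a-m .$$
Along these characteristics $\kappa_m\ge\ell_p(m)/2$. Hence $(n_p,\zeta_p)$ is admissible. Also $\operatorname{Re}\zeta_p^2\le0$. Let $\Omega_N$ be the event of Proposition 4.1 for these $N^2$ pairs. It does not depend on $S$.

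Now restrict to $P=S\times\Theta$. By (5.1), for $p\in P$ and $R\ge1$,
$$\#\{q\in P:|n_q-n_p|\le R,\ N|\theta_q-\theta_p|\le R\}\le C(R/N)^d|P|. \tag{5.3}$$

**Step 2. Stopped exponential sums.** Define $V_p(m)$ and $\sigma_p(m)$ recursively, both starting from zero. Call $p$ *active* at time $m$ if
$$m_p\le m<n_p\quad\text{and}\quad V_p(m)\le\gamma\sigma_p(m)+\alpha L .$$
If $p$ is active, the increments of $V_p$ and $\sigma_p$ from $m$ to $m+1$ are $X_m(\zeta_p)$ and $1/(\beta\ell_p(m))$. Otherwise both increments are zero. A point that crosses the barrier therefore stays inactive.

If $p$ has been active at all times in $[m_p,m)$, where $m_p\le m\le n_p$, then
$$\sigma_p(m)=\beta^{-1}\log\big(N^{1-a}/\ell_p(m)\big)+O(1). \tag{5.4}$$

For $\lambda\in\{\gamma,\gamma-\delta,\gamma-2\delta\}$, define the positive martingales
$$w_p^\lambda(m)=\frac1{|P|}\prod_{\substack{j<m\\ p\text{ active at }j}}\frac{e^{\lambda X_j(\zeta_p)}}{\mathbb E_je^{\lambda X_j(\zeta_p)}},\qquad \Phi_m^\lambda=\sum_{p\in P}w_p^\lambda(m).$$
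On $\bigcap_{j<m}\mathcal H_j$, Lemma 3.3 and (3.1) give, uniformly in $p$ and $m$,
$$|P|\,w_p^\lambda(m)=\exp\big(\lambda V_p(m)-\tfrac12\lambda^2\sigma_p(m)+o(L)\big). \tag{5.5}$$
Note that $\lambda\gamma-\lambda^2/2\le\gamma^2/2=d\beta$ and $\lambda\alpha\le a/2$. If $p$ is active at $m$, it follows that
$$|P|\,w_p^\lambda(m)\le\big(N^{1-a}/\ell_p(m)\big)^dN^{a/2+o(1)}\le\big(N/\ell_p(m)\big)^dN^{-a/2+o(1)}. \tag{5.6}$$

**Step 3. Relative increments.** Fix $\lambda$ and drop it from the notation. Put
$$A_m=\sum_{j\le m}\ \sum_{p\text{ active at }j}\frac{w_p(j)}{\ell_p(j)} .$$
Let $m_*$ be the first time $m$ at which $\mathcal H_m$ fails, or $|\log\Phi_m|>\iota L$, or $A_m>N^{a/10}$, or $m=2N$.

Fix $m<m_*$. Write $\pi_p=w_p(m)/\Phi_m$ and $\ell_p=\ell_p(m)$, and let $B_p$ be the matrix $B_m$ for the parameter $\zeta_p$. Sums in the rest of this step run over active points. Put $\xi_m=\Phi_{m+1}/\Phi_m-1$. By (3.8), (2.6) and Jensen's inequality,
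$$\mathbb E_m\xi_m^2\le C\sum_{p,q}\pi_p\pi_q|\operatorname{Tr}B_pB_q^*|+C\sum_p\frac{\pi_p}{\ell_p^2}. \tag{5.7}$$

If $p$ and $q$ are active, then $m\ge N/2$. The number $w=\zeta_p\overline{\zeta_q}$ then satisfies
$$|w|-m\ge c(\ell_p+\ell_q),\qquad |\operatorname{Im}w|\ge cN|\theta_p-\theta_q|.$$
Hence (2.3) gives
$$|\operatorname{Tr}B_pB_q^*|\le\frac C{\ell_p+\ell_q+N|\theta_p-\theta_q|}+\frac{CL}{\ell_p\ell_q}. \tag{5.8}$$

By symmetry, it suffices to sum over pairs with $\ell_q\ge\ell_p$. For fixed $p$, call such a point $q$ *near* if
$$\ell_q+N|\theta_p-\theta_q|\le N^{a/8}\ell_p.$$
Since $|n_p-n_q|=|\ell_p-\ell_q|$, estimates (5.3) and (5.6) bound the total $\pi$-mass of the near points by
$$N^{ad/8-a/2+\iota+o(1)}\le N^{-a/8}.$$
Recall that $\ell_q\ge N^a$. Thus (5.8) is at most $C/\ell_p$ for near points and at most $CN^{-a/8}/\ell_p$ for the others. It follows from (5.7) that
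$$\mathbb E_m\xi_m^2\le CN^{-a/8}\sum_p\pi_p/\ell_p.$$
Summing over time gives
$$\sum_{m<m_*}\mathbb E_m\xi_m^2\le CN^{-a/8+\iota+a/10}\le1. \tag{5.9}$$

**Step 4. Concentration of the logarithm.** We have $\mathbb E_m\xi_m=0$ and $e^{-4\gamma}\le1+\xi_m\le e^{4\gamma}$. Therefore the absolute conditional mean and the conditional variance of $\log(1+\xi_m)$ are both at most $C\mathbb E_m\xi_m^2$. By (5.9) and (2.5),
$$\mathbb P(|\log\Phi_{m_*}|>\iota L)\le N^{-4}.$$

Since $\mathbb Ew_p(j)=1/|P|$, we have $\mathbb EA_{2N}\le L+2$. Hence
$$\mathbb P(A_{m_*}>N^{a/10})\le(L+2)N^{-a/10}.$$
If $|S|=1$, this last exceptional event is not needed. Indeed, $\ell_p(j)$ then does not depend on $p$. On $\{|\log\Phi_{m_*}|\le\iota L\}$ we therefore have $A_{m_*}\le N^\iota(L+2)\le N^{a/10}$.

On $\Omega_N$, outside these exceptional events, it follows that $m_*=2N$ and
$$N^{-\iota}\le\Phi_{2N}^\lambda\le N^\iota\qquad\text{for all three values of }\lambda. \tag{5.10}$$

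**Step 5. Extraction of a high point.** Assume $\Omega_N$ and (5.10), and evaluate everything at time $2N$. If $V_p>\gamma\sigma_p+\alpha L$, then (5.5) gives
$$\frac{w_p^{\gamma-\delta}}{w_p^\gamma}=\exp\Big(-\delta\big(V_p-(\gamma-\tfrac\delta2)\sigma_p\big)+o(L)\Big)\le N^{-3\iota+o(1)}.$$
Every other point was active throughout $[m_p,n_p)$. For such a point,
$$V_p=M_{n_p}(\zeta_p)-M_{m_p}(\zeta_p),\qquad \sigma_p=(1-2a)L/\beta+O(1)\ge L/4.$$
If in addition $V_p\le(\gamma-2\delta)\sigma_p$, then
$$\frac{w_p^{\gamma-\delta}}{w_p^{\gamma-2\delta}}\le\exp\big(-\tfrac12\delta^2\sigma_p+o(L)\big)\le N^{-3\iota+o(1)}.$$

By (5.10), these two classes contribute at most $N^{-2\iota+o(1)}$ to $\Phi^{\gamma-\delta}_{2N}$, which is at least $N^{-\iota}$. Some $p$ therefore belongs to neither class. It satisfies
$$M_{n_p}(\zeta_p)-M_{m_p}(\zeta_p)\ge(\gamma-2\delta)(1-2a)L/\beta-O(1).$$

Finally, $\sum_{j<m_p}1/\ell_p(j)\le aL+O(1)$. By (3.9) and a union bound,
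$$\max_{p\in P}|M_{m_p}(\zeta_p)|\le4\sqrt aL$$
outside an event of probability at most $N^{-5}$. On $\Omega_N$, (2.4) and Proposition 4.1 give $\pi D_{n_p}\ge M_{n_p}(\zeta_p)-\omega$. By (5.2), $T_{n_p}\ge t$ for large $N$. Adding the exceptional probabilities proves both bounds. $\square$

## 6. Proof of the main theorem

We apply the two tail estimates on dyadic blocks, and then fill in the cluster set by interlacing. Let $N$ run through the powers of two, so that the probabilities $CL^{-2}$ are summable. Put
$$K_N(t)=\#\{n\in[N,2N):T_n\ge t\}.$$

**Step 1. Upper bounds.** Fix $t,\delta>0$. Corollary 4.2 gives $\mathbb E[\mathbf 1_{\Omega_N}K_N(t)]\le N^{2-t^2+\delta}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely
$$K_N(t)\le N^{2-t^2+2\delta}\quad\text{for all large }N. \tag{6.1}$$
For $t>\sqrt2$ and small $\delta$, this forces $K_N(t)=0$. For $t>1$ and small $\delta$, it forces $K_N(t)<N$. Thus, almost surely,
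$$\limsup T_n\le\sqrt2,\qquad \liminf T_n\le1 .$$

**Step 2. The lower envelope.** Fix $0<t<1$. Every singleton satisfies (5.1) with $s=0$. By Proposition 5.1,
$$\mathbb P\Big(\min_{N\le n<2N}T_n<t\Big)\le CL^{-2}+N^{-2}.$$
Hence $\liminf T_n\ge1$ almost surely.

**Step 3. Exceptional sizes.** Fix $t\in[1,\sqrt2)$ and $s\in(t^2-1,1)$. Split the integers of $[N,2N)$ into residue classes modulo $k=\lceil N^{1-s}\rceil$. For large $N$, each class has at least $N^s/2$ elements. In an interval $J$ with $1\le|J|\le N$, it has at most $1+|J|/k\le2|J|^s$ elements. Each class therefore satisfies (5.1).

By Proposition 5.1 and Markov's inequality, at least half of the classes contain a size with $T_n\ge t$, except with probability at most $CL^{-2}+2N^{-c}$. Almost surely,
$$K_N(t)\ge\tfrac12N^{1-s}\quad\text{for all large }N. \tag{6.2}$$
In particular, $\limsup T_n\ge\sqrt2$.

Intersect (6.1) and (6.2) over rational parameters and sum over dyadic blocks. This proves the frequency formula for rational $t\in[1,\sqrt2)$. Monotonicity in $t$ extends it to the whole interval.

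**Step 4. The cluster set.** By interlacing, the eigenvalue counting function of $W_{n+1}$ exceeds that of $W_n$ by $0$ or $1$. The measure $\nu_{n+1}-\nu_n$ is positive and has mass one. Hence $|D_{n+1}-D_n|\le1$.

Since $(T_n)$ is almost surely bounded, it follows that $T_{n+1}-T_n\to0$. A bounded sequence with this property has every point between its liminf and limsup as a limit point. $\square$

## Appendix A. Diagonal resolvent entries

We prove Lemma 3.1 by showing that the spectral measures of almost all coordinate vectors give small mass to short intervals.

We use Talagrand's convex concentration inequality [Tao12, Theorem 2.1.13]. It states that if $y$ has independent complex coordinates bounded by $K$, and $f$ is convex and $1$-Lipschitz, then
$$\mathbb P(|f(y)-\mathbb Ef(y)|\ge uK)\le Ce^{-cu^2}.$$

*Proof of Lemma 3.1.* **Step 1. Rows without large entries.** Put $g=L^{-1/3}$. For each power of two $M\in[L^{11},4N]$, let $K=\sqrt M/L^2$. Call an index $a\le M$ *heavy* if $|x_{ab}|>K$ for some $b\le M$ with $b\ne a$.

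The expected number of heavy indices is at most $CM^2K^{-4}=CL^8$. There are $O(L)$ values of $M$. Hence, with probability at least $1-CL^{-2}$, there are at most $L^{11}$ heavy indices for every such $M$.

Let $M/2<m\le M$, $a\le m$ and $\eta=g\sqrt m$. Take $z\in\eta(\mathbb Z+i)$ with $|\operatorname{Re}z|\le(2+2g)\sqrt m$. Let $W_m^{(a)}$ be $W_m$ with row and column $a$ removed, and put
$$A=-\operatorname{Im}(z-W_m^{(a)})^{-1},\qquad y_b=x_{ba}\mathbf 1_{\{|x_{ba}|\le K\}}\quad(b\le m,\ b\ne a).$$
Then $0\le A\le\eta^{-1}$, and $y$ is independent of $A$. Each $y_b$ has variance at least $1-CK^{-2}\ge0.9$. Therefore
$$\mathbb E[y^*Ay\mid A]\ge0.9\operatorname{Tr}A.$$

Apply Talagrand's inequality to $\|A^{1/2}y\|$. Its mean is within $CK\eta^{-1/2}$ of its $L^2$ norm. Outside probability $Ce^{-cL^2}$, we obtain
$$y^*Ay\ge\tfrac12\operatorname{Tr}A-CL^2K^2/\eta\ge\tfrac12\operatorname{Tr}A-C\sqrt m\,L^{-5/3}. \tag{A.1}$$
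A union bound makes (A.1) simultaneous in $m$, $a$ and $z$. We work on the intersection of this event with the bound on heavy indices.

**Step 2. Spectral measures.** Suppose $D_m\le2L$. By interlacing, the counting function of $W_m^{(a)}$ is within $2L+1$ of the distribution function of $\nu_m$. Also,
$$\nu_m([\operatorname{Re}z-3\eta,\operatorname{Re}z+3\eta])\ge cmg^{3/2}.$$
Integration by parts gives
$$\operatorname{Tr}A\ge\int\frac{\eta\,d\nu_m(x)}{|z-x|^2}-\frac{2(2L+1)}\eta\ge c\sqrt{gm}.$$
If $a$ is not heavy, the Schur complement formula and (A.1) yield
$$|G_m(z)_{aa}|^{-1}\ge y^*Ay\ge c\sqrt{gm}.$$

Let $\mu_a$ be the spectral measure of $W_m$ at the $a$th coordinate vector. Then
$$\mu_a([\operatorname{Re}z-2\eta,\operatorname{Re}z+2\eta])\le5\eta|G_m(z)_{aa}|\le C\sqrt g.$$
Varying $z$ over its grid, we conclude that
$$\mu_a([E-\eta,E+\eta])\le C\sqrt g\qquad\text{whenever }|E|\le(2+2g)\sqrt m. \tag{A.2}$$

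**Step 3. Summation.** Let $(m,\zeta)$ be admissible with $D_m\le2L$. If $m\le L^{11}$, regard all indices as heavy. By (2.1) and (3.3), the heavy indices contribute to the left side of (3.4) at most
$$\min\{\|B_m\|_{\rm HS}^2,\ L^{11}\|B_m\|^2\}\le Cr_m .$$
If $\ell_m\ge g\tau$, the entire sum is at most $C/(g\tau)\le Cr_m$.

Otherwise $m>(1-g)\tau$, so $|\operatorname{Re}z_m|\le2\sqrt\tau\le(2+2g)\sqrt m$. For an index $a$ that is not heavy, split the integral $\int(z_m-x)^{-1}d\mu_a(x)$ at $|x-\operatorname{Re}z_m|=\eta$. The Cauchy–Schwarz inequality and (A.2) give
$$|(B_m)_{aa}|^2\le C\sqrt g\,(B_m^*B_m)_{aa}+\frac2{g^2m\tau}.$$
The sum over these indices is at most $CL^{-1/6}/\ell_m+2L^{2/3}/\tau\le Cr_m$. $\square$

## Appendix B. Sharpness of the moment exponent

Fix $2<q<4$. Let the off-diagonal entries be identically distributed, centered and of variance one, with $\mathbb P(|x_{12}|>u)\asymp u^{-q}$ as $u\to\infty$. They have finite moments of every order below $q$. Fix $0<c<1-q/4$, and take $k=\lfloor n^c\rfloor$ disjoint blocks of $\lfloor n/k\rfloor$ indices.

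With probability tending to one, every block contains an off-diagonal entry of modulus greater than $4\sqrt n$. Select one in each block, looking only at off-diagonal entries within blocks.

The principal submatrix on the $2k$ selected indices consists of these entries, their conjugates, and a remainder. The squared Hilbert–Schmidt norm of the remainder has conditional mean $O(k^2)=o(n)$. With probability tending to one, the submatrix therefore has at least $k$ eigenvalues above $3\sqrt n$, and by interlacing so does $W_n$. Thus $\mathbb P(n\Delta_n\ge\lfloor n^c\rfloor)\to1$, and the conclusion of Theorem 1.1 fails.

## References

- [Bai93] Z. D. Bai, Convergence rate of expected spectral distributions of large random matrices. Part I. Wigner matrices, *Ann. Probab.* 21 (1993).
- [BBBK24] J. Baslingker, R. Basu, S. Bhattacharjee, M. Krishnapur, The Paquette–Zeitouni law of fractional logarithms for the GUE minor process and the Plancherel growth process, preprint.
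- [BCEHK25] Z. Bao, G. Cipolloni, L. Erdős, J. Henheik, O. Kolupaiev, Law of fractional logarithm for random matrices, preprint (2025).
- [BDG01] E. Bolthausen, J.-D. Deuschel, G. Giacomin, Entropic repulsion and the maximum of the two-dimensional harmonic crystal, *Ann. Probab.* 29 (2001).
- [Ber17] N. Berestycki, An elementary approach to Gaussian multiplicative chaos, *Electron. Commun. Probab.* 22 (2017).
- [BLZ23] P. Bourgade, P. Lopatto, O. Zeitouni, Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices, arXiv:2312.13335.
- [BMT02] Z. D. Bai, B. Miao, J. Tsay, Convergence rates of the spectral distributions of large Wigner matrices, *Int. Math. J.* 1 (2002).
- [Bor14] A. Borodin, CLT for spectra of submatrices of Wigner random matrices, *Mosc. Math. J.* 14 (2014).
- [CFLW21] T. Claeys, B. Fahs, G. Lambert, C. Webb, How much can the eigenvalues of a random Hermitian matrix fluctuate?, *Duke Math. J.* 170 (2021).
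- [CH02] P. Carmona, Y. Hu, On the partition function of a directed polymer in a Gaussian random environment, *Probab. Theory Related Fields* 124 (2002).
- [Chu49] K. L. Chung, An estimate concerning the Kolmogoroff limit distribution, *Trans. Amer. Math. Soc.* 67 (1949).
- [CMN18] R. Chhaibi, T. Madaule, J. Najnudel, On the maximum of the CβE field, *Duke Math. J.* 167 (2018).
- [CSY03] F. Comets, T. Shiga, N. Yoshida, Directed polymers in a random environment: path localization and strong disorder, *Bernoulli* 9 (2003).
- [EYY12] L. Erdős, H.-T. Yau, J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, *Adv. Math.* 229 (2012).
- [Fre75] D. A. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975).
- [GNT20] F. Götze, A. Naumov, A. Tikhomirov, Local semicircle law under fourth moment condition, *J. Theoret. Probab.* 33 (2020).
- [GNTT18] F. Götze, A. Naumov, A. Tikhomirov, D. Timushev, On the local semicircular law for Wigner ensembles, *Bernoulli* 24 (2018).
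- [GT11] F. Götze, A. Tikhomirov, On the rate of convergence to the semi-circular law, arXiv:1109.0611.
- [HL19] J. Huang, B. Landon, Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general β and potentials, *Probab. Theory Related Fields* 175 (2019).
- [PZ17] E. Paquette, O. Zeitouni, Extremal eigenvalue correlations in the GUE minor process and a law of fractional logarithm, *Ann. Probab.* 45 (2017).
- [Smi44] N. V. Smirnov, Approximate laws of distribution of random variables from empirical data, *Uspekhi Mat. Nauk* 10 (1944).
- [SW19] P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, *Electron. Commun. Probab.* 24 (2019).
- [Tao12] T. Tao, *Topics in Random Matrix Theory*, American Mathematical Society, 2012.
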